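\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\cP{\mathcal{P}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\one{\mathbf{1}}
\def\<{\langle}
\def\>{\rangle}
\def\Tr{\mathrm{Tr}\,}
\def\Im{\mathrm{Im}\,}
\def\Re{\mathrm{Re}\,}
\def\ffi{\varphi}
\def\eps{\varepsilon}

\begin{document}
\baselineskip=16pt
\allowdisplaybreaks

\centerline{\LARGE L\"owner's theorem for the Pick class:}
\medskip
\centerline{\LARGE concavity of Lieb--Ando type in several variables}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that a real function $f$ on $(0,\infty)^n$ continues to a Pick function of $n$
variables if and only if it is operator monotone in $t$ whenever a subset of its variables
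is multiplied by $t$. Every such $f$ is jointly concave in matrices acting on different
tensor factors. For positive $f$ this concavity, required under all identifications of the
variables, characterizes the Pick class. For positive functions of three variables that are
homogeneous of degree one, separate operator monotony already characterizes joint
concavity. Finally, for the quasi-entropy type functions $I_f^\theta$ of Hiai and Petz with
$1<\theta<2$, separate convexity does not imply joint convexity, but it does so up to a
factor of two.
\end{abstract}

\section*{Introduction}

For a positive function on $(0,\infty)$, operator monotony, operator concavity and analytic
continuation to a Pick function are one and the same property \cite{Lo,Bh}. This fact
governs the two-variable theory that began with Lieb's concavity theorem \cite{Li} and its
tensor product form due to Ando \cite{An}. Epstein \cite{Ep2} derived concavity from the
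Pick property, Kosaki \cite{Ko} and Petz \cite{Pe} passed from powers to operator monotone
functions, and Hiai and Petz \cite{HP} proved the converse: for $f>0$, the function
$yf(x/y)$ is jointly concave in $A\otimes I$ and $I\otimes B$ only if $f$ is operator
monotone. Positive functions of two variables that are homogeneous of degree one are
therefore well understood.

In more variables the three properties separate. The functional calculus on tensor products
was studied by Kor\'anyi \cite{Kor}, and Hansen \cite{Ha1,Ha2} gave sufficient conditions
for joint convexity and concavity in that setting. Agler, McCarthy and Young \cite{AMY}
characterized the functions that are locally monotone on commuting tuples of matrices.
Their answer is the L\"owner class, which for $n\ge3$ is a proper subclass of the Pick
class. Monotonicity in noncommuting variables leads to free Pick functions \cite{PT}. To
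our knowledge, no characterization of the whole Pick class by matrix monotonicity or
concavity has been given for $n\ge3$.

The purpose of this paper is to give one. After the preliminaries in Section 1, we prove in
Section 2 (Theorem \ref{T-2.1}) that a real function on $(0,\infty)^n$ is a Pick function
exactly when it passes L\"owner's one-variable test along $2^n-1$ families of rays, one for
each nonempty set of coordinates. No regularity is assumed, and none of the families can be
omitted. The same functions are characterized by monotonicity, and by concavity, on tensor
products. Section 3 treats homogeneous functions. It contains an $n$-variable form of the
Hiai--Petz theorem, a complete description of the positive jointly concave functions of
three variables and degree one, and a matrix form of G\aa rding's inequality. Section 4
returns to joint convexity of $I_f^\theta$ for $1<\theta<2$, which was left undecided in
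\cite{HP}. We show that the necessary condition found there is not sufficient for any such
$\theta$, and we classify the jointly convex functions up to a factor of two. We do not
obtain an exact classification in this range.

\section{Definitions and preliminaries}

Let $f$ be a real function on $(0,\infty)^n$. For positive definite matrices
$A_1,\dots,A_n$ of arbitrary sizes, with spectral decompositions
$A_i=\sum_\alpha\alpha P_i(\alpha)$, set
\begin{equation}\label{F-1.1}
f(A)=f(A_1,\dots,A_n):=\sum_{\alpha_1,\dots,\alpha_n}f(\alpha_1,\dots,\alpha_n)\,
P_1(\alpha_1)\otimes\dots\otimes P_n(\alpha_n).
\end{equation}
We call $f$ {\it tensor monotone} if $A_i\le B_i$ for all $i$ implies $f(A)\le f(B)$, and
{\it tensor concave} ({\it tensor convex}) if $A\mapsto f(A)$ is jointly concave (convex).
In each case all matrix sizes are allowed.

A {\it reduction} of $f$ is a function of the form
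$$
g(y_1,\dots,y_m)=f(c_1y_{\sigma(1)},\dots,c_ny_{\sigma(n)}),
$$
where $c_i>0$ and $\sigma$ is any map from $[n]:=\{1,\dots,n\}$ to $[m]$. In terms of
\eqref{F-1.1}, several variables are placed on the same tensor factor, where they are
proportional. Of course $f$ is a reduction of itself.

For $S\subset[n]$ let $\one_S\in\bR^n$ be its indicator vector, and let $\one:=\one_{[n]}$.
For $x\in(0,\infty)^n$ define
$$
f_{S,x}(t):=f(y_1,\dots,y_n),\qquad
y_i:=\begin{cases}tx_i&(i\in S),\\x_i&(i\notin S),\end{cases}\qquad t>0.
$$
We write $\bC^+$ for the open upper half-plane, $z\cdot w:=\sum z_iw_i$,
$|u|:=\max|u_i|$, and $e^z:=(e^{z_1},\dots,e^{z_n})$.

\subsection{Operator monotone functions}

We use the following standard facts; see \cite[Chapter V]{Bh} and \cite{KA}. By L\"owner's
theorem, a real function $\ffi$ on $(0,\infty)$ is operator monotone if and only if it
continues holomorphically to $\bC\setminus(-\infty,0]$ with $\Im\ffi\ge0$ on $\bC^+$. In
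that case
\begin{equation}\label{F-1.2}
\ffi(z)=\ffi(1)+\int_{[0,1]}{z-1\over\lambda z+1-\lambda}\,d\nu(\lambda)
\end{equation}
for a finite positive measure $\nu$. If $\ffi>0$ is operator monotone, then so is
$t\ffi(1/t)$, and $1/\ffi$ is operator convex. A nonnegative operator concave function on
$(0,\infty)$ is operator monotone. Applying this to $\ffi(t+\eps)-\ffi(\eps)$ shows that a
nondecreasing operator concave function is operator monotone as well.

\subsection{Quasi-entropy type functions}

For $f>0$ on $(0,\infty)$ and $\theta>0$, the function studied in \cite{HP} is
$$
I_f^\theta(A,B,X):=\Tr X^*\bigl(f(L_AR_B^{-1})R_B\bigr)^{-\theta}(X),
$$
where $L_AX=AX$ and $R_BX=XB$. With $\xi_X:=\sum X_{ij}e_i\otimes e_j$ we have
\begin{equation}\label{F-1.3}
I_f^\theta(A,B,X)=\<\xi_X,F(A,B^t)\xi_X\>,\qquad F(x,y):=(yf(x/y))^{-\theta}.
\end{equation}
We say that $I_f^\theta$ is {\it jointly convex} if it is so in $(A,B)$ for every $X$ and
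every matrix size. This is the case when $F$ is tensor convex. The basic example, due to
Lieb \cite{Li} and Ando \cite{An}, is the tensor convexity of $x^{-p}y^{-q}$ for
$0\le p,q\le1$.

By \cite[Theorem 2.1\,(c)]{HP}, joint convexity of $I_f^\theta$ implies that $f$ is
operator monotone and $\theta\le2$. The proof given there shows more precisely that
\begin{equation}\label{F-1.4}
f(x)^\theta\ \mbox{ and }\ (xf(1/x))^\theta\ \mbox{ are operator monotone on $(0,\infty)$}.
\end{equation}
By the same theorem, operator monotony of $f$ is sufficient when $\theta\le1$.

\subsection{Pick functions of several variables}

Let $\cP_n$ be the set of real functions on $(0,\infty)^n$ having a continuous extension to
$(0,\infty)^n\cup(\bC^+)^n$ that is holomorphic with nonnegative imaginary part on
$(\bC^+)^n$. It will turn out that these functions live on a larger domain. Define a norm
on $\bR^n$ by
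$$
\omega(v):=\max\{0,v_1,\dots,v_n\}-\min\{0,v_1,\dots,v_n\},
$$
and put
$$
\cT_n:=\{z\in\bC^n:\omega(\Im z)<\pi\},\qquad\cD_n:=\{e^z:z\in\cT_n\}.
$$
The exponential maps $\cT_n$ biholomorphically onto $\cD_n$, which contains both
$(0,\infty)^n$ and $(\bC^+)^n$.

If $G$ is holomorphic near the product of the spectra of matrices $Z_1,\dots,Z_n$, then
$G(Z_1,\dots,Z_n)$ is defined by the iterated Cauchy integral with kernel
$\bigotimes_j(\zeta_j-Z_j)^{-1}$. It depends holomorphically on the $Z_j$, and it agrees
with \eqref{F-1.1} for positive definite matrices.

\section{Monotonicity, concavity and the Pick class}

Consider the following properties of a real function $f$ on $(0,\infty)^n$:
\begin{itemize}
\item[(i)] $f_{S,x}$ is operator monotone for every nonempty $S\subset[n]$ and every
$x\in(0,\infty)^n$,
\item[(ii)] every reduction of $f$ is tensor monotone,
\item[(iii)] $f$ is nondecreasing in each variable, and every reduction of $f$ is tensor
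concave,
\item[(iv)] $f\in\cP_n$.
\end{itemize}
When $f>0$ we add two more:
\begin{itemize}
\item[(v)] every reduction of $f$ is tensor concave,
\item[(vi)] for every reduction $g$ of $f$ and all matrix sizes,
$(A,\xi)\mapsto\<\xi,g(A)^{-1}\xi\>$ is jointly convex.
\end{itemize}

For $n=1$ the theorem below consists of the facts in Subsection 1.1 and, as regards (vi),
a result of Ando and Hiai \cite{AH}.

\begin{thm}\label{T-2.1}
Let $f$ be a real function on $(0,\infty)^n$.
\begin{itemize}
\item[\rm(a)] Conditions {\rm(i)}, {\rm(ii)} and {\rm(iv)} are equivalent. They imply that
$f$ continues holomorphically to $\cD_n$.
\item[\rm(b)] They are also equivalent to {\rm(iii)}. In particular, every $f\in\cP_n$ is
tensor concave.
\item[\rm(c)] If $f>0$, then all of {\rm(i)}--{\rm(vi)} are equivalent.
\end{itemize}
\end{thm}

The main point of (a) is (i) $\Rightarrow$ (iv), which we divide into three lemmas.
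Throughout them we assume (i) and write
$$
h(u):=f(e^u),\qquad h_S(u,\zeta):=f_{S,e^u}(e^\zeta),\qquad u\in\bR^n,\ |\Im\zeta|<\pi.
$$
By L\"owner's theorem, $h_S(u,\cdot)$ is the holomorphic continuation of
$s\mapsto h(u+s\one_S)$. Hence
\begin{equation}\label{F-2.1}
h_S(u,s+i\eta)=h_S(u+s\one_S,i\eta),\qquad s\in\bR,\ |\eta|<\pi.
\end{equation}

\begin{lemma}\label{L-2.2}
The function $h$ is continuous. For each $\eta_0\in(0,\pi)$ there is a constant $C$ such
that $|h_S(u,i\eta)|\le Ce^{|u|}$ for all $S$, all $u\in\bR^n$ and $|\eta|\le\eta_0$.
\end{lemma}

\begin{proof}
Condition (i) for one-point sets shows that $h$ is nondecreasing in each variable. Thus
$$
h(u-\delta\one)\le h(u')\le h(u+\delta\one)\qquad\mbox{if $|u'-u|\le\delta$}.
$$
Condition (i) for $S=[n]$ gives continuity in the direction $\one$, so $h$ is continuous.
For real $z>0$ the integrand in \eqref{F-1.2} has modulus at most $\max\{z,1/z\}$. Applying
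this to $f_{[n],\one}$ and using $h(-|u|\one)\le h(u)\le h(|u|\one)$, we get
$|h(u)|\le Ce^{|u|}$.

In \eqref{F-1.2} we have $\nu([0,1])\le2(\ffi(2)-\ffi(1))$ and
$|\lambda e^{i\eta}+1-\lambda|\ge\cos(\eta_0/2)$. Taking $\ffi=f_{S,e^u}$ gives
$$
|h_S(u,i\eta)-h(u)|\le{4\over\cos(\eta_0/2)}\bigl\{h(u+(\log2)\one_S)-h(u)\bigr\},
$$
and the bound follows.
\end{proof}

The next lemma is a version of the flat tube theorem of Malgrange and Zerner (see
\cite{Ep1}). We need a growth estimate along with it, so we include the Fourier transform
proof.

\begin{lemma}\label{L-2.3}
The function $h$ continues to a holomorphic function $H$ on $\cT_n$. For each compact
$K\subset\{v:\omega(v)<\pi\}$ there is a constant $C_K$ such that
\begin{equation}\label{F-2.2}
|H(a+iv)|\le C_Ke^{|a|},\qquad a\in\bR^n,\ v\in K.
\end{equation}
\end{lemma}

\begin{proof}
For $a\in\bR^n$ put $g_a(u):=h(a+u)e^{-u\cdot u}$. This function is continuous and
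integrable by Lemma \ref{L-2.2}. Let $\hat g_a(k):=\int g_a(u)e^{-ik\cdot u}\,du$.

Fix $\eta\in(0,\pi)$ and a nonempty $S$, and write $u=u'+s\one_S$ with $u'\perp\one_S$.
For fixed $u'$ the integrand is holomorphic in $s$ for $|\Im s|<\pi$. By \eqref{F-2.1} and
Lemma \ref{L-2.2} it has Gaussian decay, uniformly for $|\Im s|\le\eta$. We may therefore
replace $s$ by $s\pm i\eta$, after which its modulus is at most
$$
Ce^{|a|+|u|}\,e^{-u\cdot u+n\eta^2}\,e^{\pm\eta\,k\cdot\one_S}.
$$
Integrating this bound and choosing the best sign and the best $S$, we obtain
\begin{equation}\label{F-2.3}
|\hat g_a(k)|\le C_\eta e^{|a|}e^{-\eta N(k)},\qquad
N(k):=\max_S|k\cdot\one_S|\ge|k|,
\end{equation}
where $C_\eta$ does not depend on $a$.

Every $v\in\bR^n$ can be written as
$$
v=\int_0^\infty\one_{\{j:\,v_j>s\}}\,ds-\int_0^\infty\one_{\{j:\,v_j<-s\}}\,ds,
$$
so that $|k\cdot v|\le\omega(v)N(k)$. Since $\eta<\pi$ is arbitrary in \eqref{F-2.3}, the
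integral
$$
G_a(z):=(2\pi)^{-n}\int_{\bR^n}\hat g_a(k)e^{ik\cdot z}\,dk
$$
defines a holomorphic function on $\cT_n$, with $|G_a(z)|\le C_K'e^{|a|}$ for $\Im z\in K$.
By Fourier inversion $G_a=g_a$ on $\bR^n$. Thus $H(z):=G_0(z)e^{z\cdot z}$ continues $h$.
The identity $H(a+z)=G_a(z)e^{z\cdot z}$ holds for real $z$, hence on $\cT_n$. Setting
$z=iv$ yields \eqref{F-2.2}.
\end{proof}

\begin{lemma}\label{L-2.4}
$\Im H(u+iv)\ge0$ for all $u\in\bR^n$ and $v\in[0,\pi)^n$.
\end{lemma}

\begin{proof}
We use induction on the number $m$ of distinct positive values among $v_1,\dots,v_n$. If
$m=0$, then $H(u)$ is real. If $m=1$, then $v=\eta\one_S$ with $0<\eta<\pi$. The identity
theorem gives $H(u+\zeta\one_S)=h_S(u,\zeta)$, and the claim follows from L\"owner's
theorem.

Let $m\ge2$. Let $b<c$ be the two smallest positive values, put $U:=\{j:v_j=b\}$, and
consider the harmonic function
$$
w(\zeta):=\Im H\bigl(u+i(v-b\one_U)+\zeta\one_U\bigr),\qquad0\le\Im\zeta\le c.
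$$
On either boundary line of the strip, the imaginary part of the argument has $m-1$ distinct
positive values. Hence $w\ge0$ there. By \eqref{F-2.2}, $|w(\zeta)|\le Ce^{|\Re\zeta|}$ on
the strip. As $c<\pi$, we can choose $\kappa$ with $1<\kappa<\pi/c$. For $\eps>0$ the
function
$$
w(\zeta)+\eps\cosh(\kappa\,\Re\zeta)\cos\bigl(\kappa(\Im\zeta-c/2)\bigr)
$$
is harmonic, is nonnegative on the boundary, and tends to $+\infty$ uniformly as
$|\Re\zeta|\to\infty$. It is nonnegative by the minimum principle. Letting $\eps\searrow0$
gives $\Im H(u+iv)=w(ib)\ge0$.
\end{proof}

\noindent{\it Proof of {\rm(a)}.}\enspace
(i) $\Rightarrow$ (iv).\enspace
By Lemma \ref{L-2.3}, $e^z\mapsto H(z)$ is a holomorphic continuation of $f$ to $\cD_n$.
By Lemma \ref{L-2.4} its imaginary part is nonnegative on $(\bC^+)^n$.

\medskip
(iv) $\Rightarrow$ (i).\enspace
For $\eps>0$, substitute into $f$ the values $x_jz$ for $j\in S$ and $x_j+\eps z$ for
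$j\notin S$. The resulting function of $z$ is continuous on $\bC^+\cup(0,\infty)$, real on
$(0,\infty)$, and holomorphic with nonnegative imaginary part on $\bC^+$. By Schwarz
reflection and L\"owner's theorem it is operator monotone. So is its pointwise limit
$f_{S,x}$ as $\eps\searrow0$.

\medskip
(i) $\Rightarrow$ (ii).\enspace
If $g$ is a reduction of $f$, then $g_{T,y}=f_{\sigma^{-1}(T),x}$ with
$x_j=c_jy_{\sigma(j)}$. Hence $g$ satisfies (i), and in particular it is operator monotone
in each variable. Since
$$
g(A_1,\dots,A_m)=\sum_{\alpha_2,\dots,\alpha_m}g(A_1,\alpha_2,\dots,\alpha_m)
\otimes P_2(\alpha_2)\otimes\dots\otimes P_m(\alpha_m),
$$
$g(A)$ increases with $A_1$. The same holds for the other variables, and we may increase
them one at a time.

\medskip
(ii) $\Rightarrow$ (i).\enspace
Take the reduction $g$ with $c=x$, $\sigma=1$ on $S$ and $\sigma=2$ off $S$. Let the second
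matrix be the $1\times1$ matrix $1$. Then
\begin{equation}\label{F-2.4}
g(A,1)=f_{S,x}(A),
\end{equation}
so $f_{S,x}$ is operator monotone.\qed

\bigskip
For (b) we combine Epstein's method \cite{Ep2} with the following lemma. The lemma is the
classical Poisson kernel argument for doubly commuting contractions (see
\cite[Chapter I]{SF}). It is here that the tensor structure lets us treat all Pick
functions, and not only those of the L\"owner class.

\begin{lemma}\label{L-2.5}
Let $G$ be holomorphic on $(\bC^+)^m$ with $\Im G\ge0$. If $Z_1,\dots,Z_m$ are matrices
with $\Im Z_j:=(Z_j-Z_j^*)/2i>0$, then $\Im G(Z_1,\dots,Z_m)\ge0$.
\end{lemma}

\begin{proof}
The Cayley transforms $T_j:=(Z_j-i)(Z_j+i)^{-1}$ satisfy $\|T_j\|<r$ for some $r<1$. Let
$\tilde G$ be the function on the unit polydisc corresponding to $G$. For $\|T\|<1$ and
$|\zeta|=1$ set
$$
P(T,\zeta):=\sum_{k\ge0}\bar\zeta^kT^k+\sum_{k\ge1}\zeta^kT^{*k}
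=(I-\zeta T^*)^{-1}(I-T^*T)(I-\bar\zeta T)^{-1}\ge0.
$$
Expanding $\tilde G$ in its power series, we find
$$
G(Z_1,\dots,Z_m)=\tilde G(T_1,\dots,T_m)
=\int\tilde G(r\zeta)\bigotimes_{j=1}^mP(T_j/r,\zeta_j)\,d\zeta,
$$
where $d\zeta$ is the Haar probability measure on the $m$-torus. The kernel is positive
semidefinite, and the lemma follows on taking imaginary parts.
\end{proof}

\noindent{\it Proof of {\rm(b)}.}\enspace
If (iii) holds, then $f_{S,x}$ is nondecreasing, and it is operator concave by
\eqref{F-2.4}. So (i) holds.

Conversely, assume (i). Since reductions inherit (i), it is enough to prove that $f$ itself
is tensor concave. For $\eps>0$ the function $f(x+\eps\one)-f(\eps\one)+1$ is positive and
belongs to $\cP_n$ by (a). Its tensor concavity gives joint concavity of $f$ on matrices
$A_j>\eps I$. We may therefore assume that $f>0$. Define
$$
M(x_0,x_1,\dots,x_n):=x_0f(x_1/x_0,\dots,x_n/x_0).
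$$
Multiplying a set of the variables of $M$ by $t$ gives a function of the form $\ffi(t)$ if
the set does not contain $x_0$, and of the form $t\ffi(1/t)$ if it does. In both cases
$\ffi$ is positive and operator monotone. Hence $M$ satisfies (i). By (a), it is
holomorphic on $\cD_{n+1}$ and $\Im M\ge0$ on $(\bC^+)^{n+1}$.

Let $\Gamma:=\{z\ne0:|\arg z|<\pi/4\}$. Then $\Gamma^{n+1}\subset\cD_{n+1}$ and
$i\Gamma\subset\bC^+$, and we have
\begin{equation}\label{F-2.5}
M(iyz)=iyM(z),\qquad y>0,\ z\in\Gamma^{n+1}.
\end{equation}
Indeed, for $z\in(0,\infty)^{n+1}$ this is the continuation in $t$ of $M(tz)=tM(z)$, and
both sides are holomorphic in $z$.

Now let $A_j>0$ and let $K_j$ be Hermitian for $1\le j\le n$. Put $A_0:=1$ and $K_0:=0$,
regarded as $1\times1$ matrices, and fix a vector $\xi$. For complex $s$ near $0$ the
spectra of $A_j+sK_j$ lie in $\Gamma$. So
$$
\psi(s):=\<\xi,M(A_0+sK_0,\dots,A_n+sK_n)\xi\>=\psi_0+\psi_1s+\psi_2s^2+\cdots
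$$
is holomorphic near $0$. For real $s$ it equals $\<\xi,f(A_1+sK_1,\dots,A_n+sK_n)\xi\>$.
Thus the $\psi_k$ are real, and we have to show that $\psi_2\le0$.

For $z\in\bC^+$ we have $\Im(zA_j+K_j)>0$. By Lemma \ref{L-2.5},
$$
\phi(z):=\<\xi,M(zA_0+K_0,\dots,zA_n+K_n)\xi\>
$$
is holomorphic on $\bC^+$ with $\Im\phi\ge0$. Its Nevanlinna representation gives
$\Im\phi(iy)/y=b+\int(t^2+y^2)^{-1}d\mu(t)$ with $\mu\ge0$, and this is nonincreasing in
$y>0$. On the other hand, \eqref{F-2.5} gives $\phi(iy)=iy\,\psi(1/iy)$ for large $y$, so
$$
{\Im\phi(iy)\over y}=\psi_0-{\psi_2\over y^2}+O(y^{-4}),\qquad y\to\infty.
$$
A nonincreasing function lies above its limit. Hence $\psi_2\le0$.\qed

\bigskip
\noindent{\it Proof of {\rm(c)}.}\enspace
Clearly (iii) implies (v). If (v) holds, then $f_{S,x}$ is positive and operator concave by
\eqref{F-2.4}, which gives (i). For the equivalence of (v) and (vi) we use
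\begin{align*}
\<\xi,g(A)^{-1}\xi\>&=\max_\eta\bigl\{2\Re\<\eta,\xi\>-\<\eta,g(A)\eta\>\bigr\},\\
\<\eta,g(A)\eta\>&=\max_\xi\bigl\{2\Re\<\eta,\xi\>-\<\xi,g(A)^{-1}\xi\>\bigr\}.
\end{align*}
Under (v), the first line is a maximum of jointly convex functions of $(A,\xi)$. Under
(vi), the second line is the maximum over $\xi$ of a jointly concave function of $(A,\xi)$,
and so it is concave in $A$.\qed

\bigskip
The Pick property is preserved by increasing M\"obius maps in each variable. So (a) also
characterizes the Pick functions on any product of open intervals different from $\bR$.
The next two examples show that all the sets $S$ are needed in (i), and that reductions are
needed in (ii), (iii) and (v).

\begin{example}\rm
Let $n\ge2$ and fix a nonempty $S\subset[n]$. For $N>0$ put $\tau_j:=N$ on $S$ and
$\tau_j:=-N/n$ off $S$, and let
$$
f(x):=\sum_j\log x_j+\eps\cos\Bigl(\sum_j\tau_j\log x_j\Bigr).
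$$
With $\lambda_T:=\tau\cdot\one_T$ we have
$f_{T,x}(e^\zeta)=a+(\#T)\zeta+\eps\cos(\lambda_T\zeta+a')$ for real constants $a,a'$. By
L\"owner's theorem and the convexity of $\sinh$ on $[0,\infty)$, the function $f_{T,x}$ is
operator monotone exactly when $\eps\sinh(\pi|\lambda_T|)\le\pi\,\#T$. For $T\ne S$ we have
$|\lambda_T|\le\lambda_S-N/n$. Choose $\eps:=\pi/\sinh(\pi(\lambda_S-N/n))$ and $N$ with
$e^{\pi N/n}>n$. Then the condition holds for every $T\ne S$ and fails for $T=S$.
\end{example}

\begin{example}\rm
The positive function $f(x,y):=\bigl(2-{1\over1+x}\bigr)\bigl(2-{1\over1+y}\bigr)$ is
tensor monotone. To see that it is tensor concave, let $K,L$ be Hermitian and put
$R:=(I+A)^{-1}$, $Q:=(I+B)^{-1}$, $U:=RKR$ and $V:=QLQ$. Since $0<R,Q\le I$, the
coefficient of $s^2$ in $f(A+sK,B+sL)$ is
\begin{align*}
&U\otimes V-RKRKR\otimes(2I-Q)-(2I-R)\otimes QLQLQ\\
&\qquad\le U\otimes V-U^2\otimes I-I\otimes V^2\le0.
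\end{align*}
However, $f\notin\cP_2$, because $f(t,t)$ has a double pole at $t=-1$.
\end{example}

\section{Homogeneous functions and stable polynomials}

In this section $M$ denotes a positive function on $(0,\infty)^n$ with $M(tx)=tM(x)$ for
all $t>0$. For $n=2$ such a function is $yf(x/y)$. In view of \eqref{F-1.3}, the expression
$\<\xi,M(A)^{-\theta}\xi\>$ is then the $n$-variable counterpart of $I_f^\theta$. The next
theorem extends the equivalence of (i), (v) and (vii) in \cite[Theorem 2.1]{HP}.

\begin{thm}\label{T-3.1}
For $\theta>0$ the following conditions are equivalent:
\begin{itemize}
\item[\rm(a1)] every reduction of $M^\theta$ is tensor concave;
\item[\rm(a2)] $(A,\xi)\mapsto\<\xi,g(A)^{-\theta}\xi\>$ is jointly convex for every
reduction $g$ of $M$ and all matrix sizes;
\item[\rm(a3)] every reduction of $M^{-\theta}$ is tensor convex;
\item[\rm(a4)] $\theta\le1$ and $M\in\cP_n$.
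\end{itemize}
\end{thm}

\begin{proof}
Under (a4) the function $M^\theta$ satisfies (i), because $t^\theta$ is operator monotone.
Theorem \ref{T-2.1} for $M^\theta$ thus gives (a4) $\Rightarrow$ (a1) $\Rightarrow$ (a2).
Fixing $\xi$ gives (a2) $\Rightarrow$ (a3).

Assume (a3). A reduction to one variable shows that $t^{-\theta}$ is operator convex, so
$\theta\le1$. The two-variable reduction of $M$ used in \eqref{F-2.4} is $y_2f(y_1/y_2)$
with $f=M_{S,x}$. By \eqref{F-1.3}, $I_f^\theta$ is jointly convex. So $M_{S,x}$ is
operator monotone by the theorem of Hiai and Petz stated in Subsection 1.2, and Theorem
\ref{T-2.1} gives $M\in\cP_n$.
\end{proof}

In three variables, homogeneity makes reductions unnecessary. This yields a complete
description of the functions $M$ for which Ando's concavity holds on three tensor factors.

\begin{thm}\label{T-3.2}
For $n=3$ the following conditions are equivalent:
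\begin{itemize}
\item[\rm(b1)] $M$ is tensor concave;
\item[\rm(b2)] $1/M$ is tensor convex;
\item[\rm(b3)] $M$ is operator monotone in each variable separately;
\item[\rm(b4)] $M\in\cP_3$.
\end{itemize}
\end{thm}

\begin{proof}
(b4) $\Rightarrow$ (b1) is part of Theorem \ref{T-2.1}. Next, (b1) $\Rightarrow$ (b2)
because matrix inversion is convex and order reversing.

Assume (b2) and let $F:=1/M$. As a numerical function $F$ is convex, hence continuous. For
$x,y\in(0,\infty)^3$ and $0<\delta<1$,
$$
F((1-\delta)x+y)\le(1-\delta)F(x)+\delta F(y/\delta)=(1-\delta)F(x)+\delta^2F(y).
$$
Letting $\delta\searrow0$ shows that $F$ is nonincreasing. In each variable $-F$ is
therefore nondecreasing and operator concave, hence operator monotone. Composing with
$t\mapsto-1/t$ on $(-\infty,0)$ gives (b3).

Finally, assume (b3). This is (i) for $\#S=1$. For $\#S=2$, homogeneity gives
$M_{S,x}(t)=tM_{S^c,x}(1/t)$, which is operator monotone since $\#S^c=1$. For $\#S=3$ the
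function $M_{S,x}$ is linear. So (i) holds, and (b4) follows from Theorem \ref{T-2.1}.
\end{proof}

\begin{example}\rm
The function $(x_1x_2+x_2x_3+x_3x_1)^{1/2}$ is the square root of an affine function in
each variable, so it is tensor concave by Theorem \ref{T-3.2}. In four variables
$M=(x_1x_2+x_3x_4)^{1/2}$ satisfies (b3) for the same reason, but
$M(s,s,t,t)=(s^2+t^2)^{1/2}$ is not even numerically concave. So Theorem \ref{T-3.2} does
not extend to $n\ge4$.
\end{example}

A polynomial is {\it stable} if it has no zero in $(\bC^+)^n$. For a homogeneous stable
polynomial $p$ of degree $d$ with nonnegative coefficients, $p^{1/d}$ is concave on the
orthant by G\aa rding's inequality \cite{Ga}. The following matrix form contains Ando's
concavity of $A_1^{1/n}\otimes\dots\otimes A_n^{1/n}$ as the case $p=x_1\cdots x_n$. It
does not require a determinantal representation of $p$.

\begin{cor}
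Let $p$ be a polynomial of degree $d\ge1$ with nonnegative coefficients. Then $p$ is stable
if and only if every reduction of $p^{1/d}$ is tensor concave.
\end{cor}

\begin{proof}
Let $p$ be stable. By Hurwitz's theorem $p_{S,x}$ has no zero in $\bC^+$. Its coefficients
are nonnegative, so $p_{S,x}(t)=c\prod_{j=1}^k(t+r_j)$ with $c>0$, $r_j\ge0$ and $k\le d$.
Its $d$th root has argument in $[0,\pi)$ on $\bC^+$ and is thus operator monotone. So
$p^{1/d}$ satisfies (i), and hence (v).

Conversely, (v) implies that $f:=p^{1/d}$ is holomorphic on $\cD_n$ with $\Im f\ge0$ on
$(\bC^+)^n$. As $f$ is not constant, $\Im f>0$ there by the open mapping theorem. Hence
$p=f^d$ has no zero in $(\bC^+)^n$.
\end{proof}

\section{Joint convexity of $I_f^\theta$ for $1<\theta<2$}

Condition \eqref{F-1.4} is necessary for joint convexity of $I_f^\theta$. It implies that
$F$ in \eqref{F-1.3} is operator convex in each variable, so that $I_f^\theta$ is convex in
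$A$ and in $B$ separately. Theorem \ref{T-3.2} might suggest that \eqref{F-1.4} is also
sufficient for joint convexity. Throughout this section $1<\theta<2$ and
$\beta:=2-\theta\in(0,1)$.

\begin{thm}\label{T-4.1}
The function $f(x):=\bigl(x(1+x)^{-\beta}\bigr)^{1/\theta}$ satisfies \eqref{F-1.4}.
Nevertheless, $A\mapsto I_f^\theta(A,A,X)$ is not convex on the positive definite
$2\times2$ matrices when $X=\mathrm{diag}(0,1)$.
\end{thm}

\begin{proof}
We have $xf(1/x)=f(x)$. On $\bC^+$ the argument of $z(1+z)^{-\beta}$ is
$\arg z-\beta\arg(1+z)\in(0,\pi)$. This proves \eqref{F-1.4}. In the present case
$F(x,y)=(x+y)^\beta/(xy)$. For $\eps>0$ consider the affine family
$$
A_s:=\begin{bmatrix}\eps^2s&\eps s\\\eps s&1+s\end{bmatrix}>0,\qquad s>0.
$$
Let $\alpha_1<\alpha_2$ be the eigenvalues of $A_s$ and $P_1,P_2$ its spectral projections,
and set $\lambda_j:=(P_j)_{22}/\alpha_j\ge0$. Then
$$
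\lambda_1+\lambda_2=(A_s^{-1})_{22}=1,\qquad\lambda_1\alpha_1+\lambda_2\alpha_2=1,
$$
and
$$
I_f^\theta(A_s,A_s,X)=\sum_{j,k}F(\alpha_j,\alpha_k)(P_j)_{22}(P_k)_{22}
=\sum_{j,k}\lambda_j\lambda_k(\alpha_j+\alpha_k)^\beta.
$$
As $\eps\searrow0$ with $s$ fixed, we have $\alpha_1\to0$ and $\alpha_2\to1+s$. Hence
$\lambda_2\to1/(1+s)$ and $\lambda_1\to s/(1+s)$, so that
$$
I_f^\theta(A_s,A_s,X)\longrightarrow\psi(s):=(2s+2^\beta)(1+s)^{\beta-2}.
$$
If $A\mapsto I_f^\theta(A,A,X)$ were convex, then $\psi$ would be convex on $(0,\infty)$,
and $\psi''(0)\ge0$ by continuity. But
$$
\psi''(0)=(2-\beta)\bigl\{2^\beta(3-\beta)-4\bigr\}<0,
$$
because $2^\beta(3-\beta)$ is strictly increasing on $[0,1]$ and equals $4$ at $\beta=1$.
\end{proof}

The failure can always be repaired by changing $I_f^\theta$ within a factor of two. In fact
a much weaker hypothesis suffices for this. If $\ffi>0$ is concave on $(0,\infty)$, then
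$\ffi(x)/x$ is nonincreasing. Hence \eqref{F-1.4} implies that
\begin{equation}\label{F-4.1}
f(x)^\theta/x\ \mbox{ is nonincreasing},\qquad
f(x)^\theta/x^{\theta-1}\ \mbox{ is nondecreasing}.
\end{equation}

\begin{thm}\label{T-4.2}
If $I_f^\theta$ is jointly convex, then \eqref{F-4.1} holds. Conversely, if $f>0$ satisfies
\eqref{F-4.1}, then there is a function $g>0$ such that $I_g^\theta$ is jointly convex and
$$
\tfrac12I_f^\theta(A,B,X)\le I_g^\theta(A,B,X)\le2I_f^\theta(A,B,X)
$$
for all $A,B>0$ and $X$ of any size.
\end{thm}

We need a family of tensor convex functions beyond the powers. Hansen \cite{Ha2} extended
Lieb's convexity theorem by integrating the functions $(x+b)^{-1}(y+a)^{-1}$. We apply a
M\"obius map to them before integrating.

\begin{lemma}\label{L-4.3}
For every $r>0$ the function $(xy)^{\beta-1}(x+ry)^{-\beta}$ is tensor convex.
\end{lemma}

\begin{proof}
Let $a,b>0$. By the theorem of Lieb and Ando, $u(x,y):=(x+b)^{-1}(y+a)^{-1}$ is tensor
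convex. Its values lie in $(0,1/ab)$, where $t/(1-abt)$ is operator monotone and operator
convex. Therefore $u/(1-abu)=(xy+ax+by)^{-1}$ is tensor convex. The lemma now follows from
$$
(xy)^{\beta-1}(x+ry)^{-\beta}
={\sin\pi\beta\over\pi}\int_0^\infty{t^{\beta-1}\,dt\over xy+tx+try}.
$$
\end{proof}

\noindent{\it Proof of Theorem \ref{T-4.2}.}\enspace
The first assertion follows from \eqref{F-1.4}. For the converse, define $k$ on
$(0,\infty)$ by $k(x^\beta):=x/f(x)^\theta$. By \eqref{F-4.1}, $k(u)$ is nondecreasing and
$k(u)/u$ is nonincreasing. As is usual in interpolation theory \cite[Section 5.4]{BL}, we
pass to the concave function $\bar k(u):=\inf_{s>0}(1+u/s)k(s)$, which satisfies
$k\le\bar k\le2k$. Every positive concave function of $u>0$ has the form
$a+bu+\int\min\{u,\rho\}\,dm(\rho)$ with $a,b\ge0$ and a positive measure $m$ on
$(0,\infty)$. Substituting $\rho=r^\beta$, we can write
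$$
\bar k(x^\beta)=a+bx^\beta+\int_{(0,\infty)}\min\{x,r\}^\beta\,d\mu(r).
$$
Define
$$
\ell(x):=a+bx^\beta+\int_{(0,\infty)}\Bigl({xr\over x+r}\Bigr)^\beta d\mu(r),\qquad
g(x):=\Bigl({x\over\ell(x)}\Bigr)^{1/\theta}.
$$
Since $\frac12\min\{x,r\}\le xr/(x+r)\le\min\{x,r\}$, we have
$\frac12k(x^\beta)\le\ell(x)\le2k(x^\beta)$. That is,
$\frac12f^{-\theta}\le g^{-\theta}\le2f^{-\theta}$, which gives the two inequalities.
Finally,
$$
(yg(x/y))^{-\theta}=ax^{-1}y^{\beta-1}+bx^{\beta-1}y^{-1}
+\int_{(0,\infty)}r^\beta(xy)^{\beta-1}(x+ry)^{-\beta}\,d\mu(r).
$$
The first two terms are tensor convex by the theorem of Lieb and Ando, and the integral is
tensor convex by Lemma \ref{L-4.3}. Hence $I_g^\theta$ is jointly convex by
\eqref{F-1.3}.\qed

\begin{thebibliography}{99}

\bibitem{AMY}
J. Agler, J. E. McCarthy and N. J. Young, Operator monotone functions and L\"owner
functions of several variables, {\it Ann. of Math.} {\bf 176} (2012), 1783--1826.

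\bibitem{An}
T. Ando, Concavity of certain maps on positive definite matrices and applications to
Hadamard products, {\it Linear Algebra Appl.} {\bf 26} (1979), 203--241.

\bibitem{AH}
T. Ando and F. Hiai, Operator log-convex functions and operator means,
{\it Math. Ann.} {\bf 350} (2011), 611--630.

\bibitem{BL}
J. Bergh and J. L\"ofstr\"om, {\it Interpolation Spaces: An Introduction}, Springer, 1976.

\bibitem{Bh}
R. Bhatia, {\it Matrix Analysis}, Springer, 1997.

\bibitem{Ep1}
H. Epstein, Some analytic properties of scattering amplitudes in quantum field theory, in
{\it Axiomatic Field Theory} (Brandeis, 1965), Gordon and Breach, 1966.

\bibitem{Ep2}
H. Epstein, Remarks on two theorems of E. Lieb, {\it Comm. Math. Phys.} {\bf 31} (1973),
317--325.

\bibitem{Ga}
L. G\aa rding, An inequality for hyperbolic polynomials, {\it J. Math. Mech.} {\bf 8}
(1959), 957--965.

\bibitem{Ha1}
F. Hansen, Operator convex functions of several variables,
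{\it Publ. Res. Inst. Math. Sci.} {\bf 33} (1997), 443--463.

\bibitem{Ha2}
F. Hansen, Extensions of Lieb's concavity theorem, {\it J. Stat. Phys.} {\bf 124} (2006),
87--101.

\bibitem{HP}
F. Hiai and D. Petz, Convexity of quasi-entropy type functions: Lieb's and Ando's convexity
theorems revisited, {\it J. Math. Phys.} {\bf 54} (2013), 062201.

\bibitem{Kor}
A. Kor\'anyi, On some classes of analytic functions of several variables,
{\it Trans. Amer. Math. Soc.} {\bf 101} (1961), 520--554.

\bibitem{Ko}
H. Kosaki, Interpolation theory and the Wigner--Yanase--Dyson--Lieb concavity,
{\it Comm. Math. Phys.} {\bf 87} (1982), 315--329.

\bibitem{KA}
F. Kubo and T. Ando, Means of positive linear operators, {\it Math. Ann.} {\bf 246} (1980),
205--224.

\bibitem{Li}
E. H. Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture,
{\it Adv. Math.} {\bf 11} (1973), 267--288.

\bibitem{Lo}
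K. L\"owner, \"Uber monotone Matrixfunktionen, {\it Math. Z.} {\bf 38} (1934), 177--216.

\bibitem{PT}
J. E. Pascoe and R. Tully-Doyle, Free Pick functions: representations, asymptotic behavior
and matrix monotonicity in several noncommuting variables, {\it J. Funct. Anal.} {\bf 273}
(2017), 283--328.

\bibitem{Pe}
D. Petz, Quasi-entropies for finite quantum systems, {\it Rep. Math. Phys.} {\bf 23}
(1986), 57--65.

\bibitem{SF}
B. Sz.-Nagy and C. Foia\c s, {\it Harmonic Analysis of Operators on Hilbert Space},
North-Holland, 1970.

\end{thebibliography}

\end{document}
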